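\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tmix}{T_\mathrm{mix}}
\newcommand{\trel}{T_\mathrm{rel}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title{Critical Dynamics of Lattice Triangulations on Thin Rectangles}
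\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The edge-flip walk on uniformly random triangulations of an $n\times k$ lattice rectangle is the critical case $\lambda=1$ of the weighted model of Caputo, Martinelli, Sinclair and Stauffer. For fixed $k\ge2$ its mixing time was only known to lie between $cn^2$ and $e^{Cn}$. We prove that it is $n^3$, up to logarithmic factors, whenever the strip of width $k$ has more entropy per triangle than every thinner strip. This is the case for $k=2,3,4,5$, for at least one $k$ in every interval $(K,2K]$, and for all $k$ if a convexity conjecture of Orevkov holds. For every fixed $k$, with no hypothesis, we show that the mixing time is $e^{o(n)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Join the integer points of the rectangle $[0,n]\times[0,k]$ by a maximal family of non-crossing segments, none of which has an integer point in its interior. The result is a \emph{lattice triangulation}. It has $3nk+n+k$ edges and $2nk$ triangles, each of area $\frac12$. Let $\Omega(n,k)$ be the set of these triangulations, and $\mu$ the uniform measure on it.

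When the two triangles on an edge form a parallelogram, the edge can be \emph{flipped} to the other diagonal. One step of the \emph{Glauber dynamics} chooses an edge uniformly and, if possible, flips it with probability $\frac12$. This chain is irreducible and reversible for $\mu$. Its \emph{mixing time} $\tmix$ is the number of steps needed to come within total variation distance $\frac14$ of $\mu$ from every initial state. Its \emph{relaxation time} $\trel$ is the inverse spectral gap.

Kaibel and Ziegler \cite{KZ} used this walk to study typical triangulations, and the problem of bounding its mixing time goes back to them and to Welzl \cite{Welzl}. Caputo, Martinelli, Sinclair and Stauffer \cite{CMSS15} approached it by giving each triangulation the weight $\lambda$ raised to its total $\ell_1$ edge length. For fixed $k$ they showed that the mixing time is $\exp(\Omega(n^2))$ if $\lambda>1$ \cite{CMSS15}, and of order $n^2$ if $\lambda<1$ \cite{CMSS16}. The second result rests on a Lyapunov function of Stauffer \cite{St}.

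The uniform measure, for which the question was first asked, sits exactly at this transition. For $k=1$ the walk is the symmetric exclusion process, which mixes in order $n^3\log n$ steps \cite{Wilson}. For $k\ge2$ the best earlier bounds that we know of are
$$cn^2\le\tmix\le e^{Cn};$$
see \cite[Proposition 6.3]{CMSS15} and \cite[Theorem 3.1]{CMSS16}. The subcritical methods do not apply, because at $\lambda=1$ the dynamics has no bias towards short edges.

Our main result determines the critical exponent. Let
$$\kappa_k=\lim_{n\to\infty}\frac{\log|\Omega(n,k)|}{2nk}=\sup_n\frac{\log|\Omega(n,k)|}{2nk}$$
be the entropy per triangle; up to normalization this is the capacity of \cite{KZ}. Call $k\ge 2$ a \emph{record width} if $\kappa_k>\kappa_r$ for all $1\le r<k$.

\begin{theorem}\label{main}
For every record width $k$ there are constants $c,C>0$ such that, for all $n\ge3$, the Glauber dynamics for the uniform measure on $\Omega(n,k)$ satisfies
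$$c\,n^3\le\tmix\le n^3(\log n)^C.$$
\end{theorem}

The hypothesis concerns only the number of triangulations, and it holds for infinitely many $k$.

\begin{proposition}\label{records}
The widths $2,3,4,5$ are records, and every interval $(K,2K]$ with $K\ge1$ contains a record. If Orevkov's convexity conjecture $|\Omega(n,k-1)|\,|\Omega(n,k+1)|\ge|\Omega(n,k)|^2$ \cite[Conjecture 2.5]{Or22} holds, then every $k\ge2$ is a record.
\end{proposition}

The cases $k=3,4,5$ rely on Orevkov's computer-assisted evaluations of $\kappa_k$ \cite{Or22,Or24}. Nothing else in the paper uses machine computation. For arbitrary widths we can exclude an exponential slowdown at the critical point.

\begin{theorem}\label{allk}
For every fixed $k$, $\tmix=e^{o(n)}$ as $n\to\infty$.
\end{theorem}

We expect every width to be a record, but have not proved it. Also, $C$ grows very quickly with $k$, so our results say nothing about squares. There the uniform case, and the conjecture of \cite{CMSS15} for all $\lambda<1$, remain open.

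The main difficulty comes from rare triangulations with long horizontal lines of edges. The parts above and below such a line can be sheared against each other, and overlapping lines can lock these shears in place. We shrink such a structure as a whole. A sampling lemma selects a bounded number of small windows whose shears almost cancel along every horizontal line at once. These windows can be removed by $n\,\mathrm{polylog}(n)$ flips, and refilling the freed area gains entropy. This reduces the problem to a renewal model, for which we prove a logarithmic Sobolev inequality.

Several ideas are borrowed. The plan of passing to a good ensemble and then proving a log-Sobolev inequality is that of \cite{CMSS16}. Sweeping by monotone paths appears in \cite{KZ,Or22}. Cutting along edges that span the strip, and doubling a trapezoid by a half-turn, are from \cite{Or22}. The proof of Lemma~\ref{count}(c) follows Kesten's pattern theorem \cite{Kesten}, and that of Proposition~\ref{records} is the usual pinning argument for a recurrent walk. Flows built from random deletions were used for planar maps by Caraceni and Stauffer \cite{CS}. Combining a drift estimate with a local Poincar\'e inequality is standard \cite{BBCG}.

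Section~\ref{sec:tools} contains the geometric and counting tools. Section~\ref{sec:paths} constructs the paths and proves Theorem~\ref{allk}. Section~\ref{sec:proof} proves Theorem~\ref{main}.

\section{Main tools}\label{sec:tools}

Fix $k\ge2$. Constants $C,c>0$, and those implicit in $O(\cdot)$, depend on $k$ only. An \emph{edge} is a primitive lattice segment.

We use the following known facts about a region of area $s/2$ bounded by non-crossing edges \cite{Anclin,CMSS15}. Any non-crossing family of edges in it extends to a triangulation. It has at most $e^{Cs}$ triangulations, and any two are joined by flips inside it. Hence it can be retriangulated at will in $e^{Cs}$ flips. Also, a given triangle of a triangulation lies in at most $e^{Cs}$ edge-connected sets of at most $s$ triangles.

\subsection{Fronts, pieces and shifts}

\emph{Level $j$} is the line $y=j$. A \emph{unit} is a lattice segment of length one on a level, and a \emph{row} is the strip between consecutive levels. All functions on $[0,k]$ below are affine between consecutive integers, and we identify them with vectors in $\bbR^{k+1}$. The \emph{kink} of $P$ at $0<j<k$ is $\Delta P(j)=P(j-1)-2P(j)+P(j+1)$.

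A \emph{front} is a function $P$ such that the curve $x=P(y)$ is a path of edges. Its values at integers lie in $\frac1{k!}\bbZ$. It is \emph{straight} if it is affine. A \emph{piece} $w$ is a triangulation of the region between two fronts $P\le Q$, including the edges of $P$ and $Q$. Its \emph{width} is the function $Q-P$, and its \emph{size} is its number of triangles,
$$|w|=2\int_0^k(Q-P)\ \ge\ \max(Q-P).$$
There are at most $e^{Cs}$ pieces of size at most $s$ with a given left front. A piece is \emph{thick} if its width is positive on $(0,k)$; its triangles are then edge-connected.

A piece or front \emph{crosses} level $j$ if one of its edges has endpoints strictly on both sides of that level. A front has no kink at a level that it crosses. Call $\delta\in\bbZ^{k+1}$ \emph{admissible} for $w$ if $\delta$ has no kink at any level crossed by $w$. The map $(x,y)\mapsto(x+\delta(y),y)$ then acts on every edge and triangle of $w$ as an affine lattice automorphism. So it sends $w$ to a piece, the \emph{shift} $w+\delta$.

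An edge joining levels $0$ and $k$ is called \emph{full}.

\begin{lemma}\label{geom}
\begin{enumerate}[(a)]
\item Every piece has a \emph{sweep}: an increasing chain of its fronts, from the left front to the right one, with one or two triangles between consecutive fronts, such that every non-horizontal edge lies on some front of the chain.
\item For given $d$ and $s$, a piece contains at most $e^{Cs}$ thick pieces of size at most $s$ with exactly $d$ triangles on their left.
\item The region between any two fronts $P\le Q$ has a triangulation with no full edge in its interior.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a maximal chain. A non-horizontal edge strictly between two consecutive fronts could be extended up and down to a new front between them, so there is none. By maximality, two consecutive fronts differ on a single interval of heights. The triangles between them are therefore connected through horizontal edges, and a triangle has at most one such edge.

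(b) If two thick pieces have no common triangle, one lies entirely to the left of the other, and they have different values of $d$. So all candidates share a triangle with any fixed candidate.

(c) Let a full edge have vector $(p,k)$, so that $\gcd(p,k)=1$. The third vertex of an adjacent triangle has height $y\in[0,k]$ with $py\equiv\pm1\pmod k$, the sign depending on the side. This determines the vertex and excludes $y\in\{0,k\}$. By symmetry about the midpoint of the edge, the two triangles form a parallelogram. Its other diagonal is not full, so we can flip the interior full edges away one by one.
\end{proof}

A \emph{hole} of width $H\in\bbZ^{k+1}$ is a thick piece between fronts $P$ and $P+H$, triangulated in a fixed way that depends only on its region. Suppose that the piece on its right is $w+H$, where $H$ is admissible for $w$. We \emph{carry} the hole across that piece by following a sweep of $w$. Each step retriangulates the hole together with the next one or two triangles. We end with $w$ followed by a hole of width $H$. Holes are carried to the left in the same way.

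\subsection{Counting pieces}

A \emph{marker} is an edge from a point $(ka,0)$ to a point $(kb+1,k)$, with $a,b\in\bbZ$. A piece is \emph{marker-free} if it has no marker, except possibly its two fronts. Put $\bar\kappa_k=\max_{r\le k}\kappa_r$.

\begin{lemma}\label{count}
\begin{enumerate}[(a)]
\item A region of size $s$ between two fronts with kinks at most $D$ in absolute value has at most $e^{\kappa_ks+C(D+1)}$ triangulations.
\item Uniformly in the left front, there are at most $e^{(\bar\kappa_k+o(1))s}$ pieces of size $s$.
\item If $k$ is a record, there is $\gamma>0$ such that at most $Ce^{(\kappa_k-\gamma)s}$ of them are marker-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Enclose the region in a trapezoid of size at most $s+C(D+1)$ whose sides are affine functions in $\bbZ^{k+1}$. The trapezoid and its image under a half-turn form a parallelogram that is lattice equivalent to a rectangle. Now use $|\Omega(n,k)|\le e^{2nk\kappa_k}$.

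(b) Note that there are only polynomially many right fronts for a given left front and size. We use induction on $k$. Part (a) also holds for $k=1$ and settles that case.

Call a piece \emph{split} if it fails to cross some level $0<j<k$. By induction there are at most $e^{(\bar\kappa_{k-1}+o(1))s}$ split pieces of size $s$. The fronts of an unsplit piece of size $s$ have kinks $O(s)$, since for each $j$ they are within distance $s$ of a front with no kink at $j$.

Fix a large $h$, and cut a piece of size $s$ along a sweep into parts of size $h$ or $h+1$ and a shorter remainder. Count the stretch from the first unsplit part to the last one by (a), and count the other parts one at a time. This gives a growth rate of at most $\bar\kappa_k+o_h(1)$. Let $h\to\infty$.

(c) Cut a marker-free piece into $M\approx s/h$ parts as above. The pieces in which at least half of the parts are split have growth rate at most $\frac12(\kappa_k+\bar\kappa_{k-1})+o_h(1)$. Fix $h$ so that this is less than $\kappa_k$.

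Let $A$ be the number of remaining marker-free pieces. In such a piece choose $\lfloor\theta M\rfloor$ unsplit parts, other than the last part. After each chosen part open a gap, by translating everything on its right by a multiple of $k$ of order $h$. The kinks there are $O(h)$, so the gap has room for a marker. By Lemma~\ref{geom}(c) it can be triangulated with exactly one marker. Given the resulting piece, each gap can be recovered from its marker in at most $e^{Ch}$ ways. Hence (b) gives
$$A\binom{\lfloor M/2\rfloor-1}{\lfloor\theta M\rfloor}\le e^{\kappa_ks+Ch\theta M+o(s)}.$$
The binomial coefficient is at least $(2\theta)^{-\theta M}e^{-o(s)}$. A small enough $\theta$ finishes the proof.
\end{proof}

\subsection{Blocks}

The affine shifts with $\delta(0),\delta(k)\in k\bbZ$ act simply transitively on markers. An \emph{inner block} is a marker-free piece between two distinct markers, considered up to these shifts. Cutting along the markers, if there are any, writes a triangulation of the rectangle as a \emph{word}: a left end block, a sequence of inner blocks, and a right end block. The inner blocks can be permuted freely.

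An inner block has \emph{shape} $t=(\alpha,\beta)$ if its bottom and top sides have lengths $k\alpha$ and $k\beta$. Its size is then $k^2(\alpha+\beta)$. Let $Y_t$ be the number of blocks of shape $t$. By Lemma~\ref{geom}(c), $Y_t\ge1$ for all $t\ne(0,0)$, and a half-turn shows that $Y_{(\alpha,\beta)}=Y_{(\beta,\alpha)}$. Blocks of shape $(1,0)$ or $(0,1)$ are \emph{wedges}, and we put $Y=Y_{(1,0)}$.

Let $z=e^{-\kappa_k}$. If $k$ is a record, then
\begin{equation}\label{renewal}
p(b)=z^{|b|}\ \text{ is a probability measure on inner blocks, with exponential tails.}
\end{equation}
Indeed, $S(x)=\sum_bx^{|b|}$ is finite and continuous near $z$ by Lemma~\ref{count}(c). If $S(z)>1$, then $\sum_NS(x)^N$ diverges for some $x<z$, contrary to Lemma~\ref{count}(b). If $S(z)<1$, then $\sum_n|\Omega(n,k)|x^{2nk}$ converges for some $x>z$, contrary to the definition of $\kappa_k$. We write $p_t$ for the probability of shape $t$.

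\begin{proof}[Proof of Proposition~\ref{records}]
By \cite{Or22,Or24}, the values of $2\kappa_k/\log2$ for $k=1,\dots,5$ are
$$2,\quad 2.0525\ldots,\quad 2.0838\ldots,\quad 2.1039\ldots,\quad 2.1180\ldots,$$
the second being exactly $\frac12\log_2\frac{611+\sqrt{73}}{36}$. Under Orevkov's conjecture $k\kappa_k$ is convex and vanishes at $k=0$. Since $\kappa_2>\kappa_1$, the sequence $\kappa_k$ is then strictly increasing.

It remains to show that $\kappa_{2k}>\kappa_k$ for a record $k$, since the next record is then at most $2k$. In the strip of width $2k$, call a straight front a \emph{cut} if its lower half is a marker. Starting from a cut, put a word of inner blocks of total shape $(\alpha,\beta)$ in the lower half, and one of total shape $(\beta,2\beta-\alpha)$ in the upper half. The piece so formed ends at a cut.

Give each piece $w$ the weight $z^{|w|}$. The pieces just described have total weight $\sum U(\alpha,\beta)U(\beta,2\beta-\alpha)$, where $U$ is the Green function of the walk with step law $(p_t)$. By the local limit theorem, both factors are at least $c/\sqrt\beta$ when $|\alpha-\beta|\le\sqrt\beta$. So the sum diverges. These pieces factor uniquely into pieces with no cut inside, which must therefore have total weight at least $1$.

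None of these pieces crosses level $k$, but some piece between consecutive cuts does. So the pieces between consecutive cuts have total weight greater than $1$. Their concatenations then have growth rate greater than $\kappa_k$, and Lemma~\ref{count}(a) gives $\kappa_{2k}>\kappa_k$.
\end{proof}

\subsection{A sampling lemma}

The next lemma finds a set of bounded size on which many sequences nearly cancel at once. The set must also be random enough to pay for the description of its own position. The proof combines random sampling with a randomly shifted dyadic partition.

\begin{lemma}\label{sample}
For every $\eps>0$ there is $q=q(k,\eps)$ with the following property. Let $M\ge q$ be a power of two. Let $\varphi_i:\{1,\dots,M\}\to[-1,1]$ be finitely many functions, where $\varphi_i$ has sum zero and is supported on an interval $I_i$, and each index lies in at most $2k+2$ of the intervals. Then there is a random set $J$ of $q$ indices such that always
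\begin{equation}\label{balance}
\sum_i\Big|\sum_{r\in J}\varphi_i(r)\Big|\le\eps q,
\end{equation}
and such that each set $\{r_1<\dots<r_q\}$ has probability at most $32^q\big/\big(M\prod_{j<q}(r_{j+1}-r_j)\big)$.
\end{lemma}

\begin{proof}
Let $\theta>0$ be small. Arrange the indices in a cycle, and rotate its dyadic partition by a uniformly random amount. Call a dyadic arc $A$ \emph{critical} if it meets some $I_i$ with $\theta^2|I_i|\le|A|\le|I_i|/\theta$. The arcs made critical by $I_i$ have total length at most $C|I_i|/\theta$. So, for a suitable constant $C_0$, at most $\theta M$ indices lie in more than $C_0/\theta^2$ critical arcs. Call these indices \emph{heavy}. Let $q$ be a power of two with $q\,2^{-C_0/\theta^2}\ge2\theta^{-3}$.

Put $q$ tokens on the whole cycle and pass them down the partition. An arc $A$ with $s$ tokens shares them equally between its halves if $s=|A|$, or if $A$ is critical and $s\ge2$. Otherwise it gives them all to a half chosen by a fair coin. Let $J$ be the set of indices that receive a token. Given the rotation, each arc $A$ receives either no tokens or a fixed number $s_A$, and the mean is $q|A|/M$.

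Let $a_i$ be the largest power of two not exceeding $\min(M,|I_i|/\theta)$. Call $i$ \emph{good} if $I_i$ lies in a single arc $A_i$ of length $a_i$ and contains an index that is not heavy. The first condition fails with probability at most $2\theta$. So the intervals that are not good have expected total length $O(\theta M)$, and they contribute $O(\theta q)$ to the expected left side of \eqref{balance}.

Let $i$ be good, condition on $A_i$ receiving tokens, and put $\rho=s_{A_i}/a_i$. If $\rho=1$, then $\sum_J\varphi_i=0$. Otherwise only critical ancestors of $A_i$ have shared their tokens, so $s_{A_i}\ge2\theta^{-3}$. The arcs meeting $I_i$ then keep sharing until their length is some $a<\theta^2|I_i|$. After that they evolve independently, each with $a\rho$ tokens. Hence $\sum_J\varphi_i$ has mean zero and variance at most
$$(|I_i|/a+2)(a\rho)^2\le3\theta^2|I_i|^2\rho^2.$$
Without the conditioning, its expected absolute value is at most $2\theta|I_i|q/M$.

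So the left side of \eqref{balance} has mean $O(\theta q)$, and for small $\theta$ the inequality holds with probability at least $\frac34$. With probability at least $\frac34$, $J$ also avoids the first $\lfloor M/4q\rfloor$ indices. We condition on both events.

Finally, consider a set with cyclic gaps $g_1,\dots,g_q$, where $g_q=M+r_1-r_q\ge M/4q$. The tree of arcs meeting the set has at least $\sum_j\log_2g_j$ edges: the first leaf contributes $\log_2M$, and each later leaf contributes at least the logarithm of the gap before it. All but $2q$ of these edges prescribe a coin toss. So the set had probability at most $4^q/\prod_jg_j$ before conditioning, and the claim follows.
\end{proof}

\section{Estimates via canonical paths}\label{sec:paths}

Fix a small $\eps>0$, take $q$ from Lemma~\ref{sample}, and put
$$\ell=\lceil\eps^{-1}\log\log n\rceil,\qquad m=q\ell.$$
We assume that $n$ is large in terms of $\eps$. The letter $L$ denotes a power of $\log n$ whose exponent depends on $k$ and $\eps$ and may change from line to line. The constants $C,c$ do not depend on $\eps$. Note that
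\begin{equation}\label{scales}
e^{Cm}\le L,\qquad (Cm\log n)^{q+1}\le e^{4\eps m}.
\end{equation}

For $f:\Omega(n,k)\to\bbR$ let $\cS(f)=\sum(f(\si)-f(\si'))^2$, summed over unordered pairs that differ by a flip. We use canonical paths in the usual way \cite{Sinclair}. Suppose that a weighted family of paths of length at most $T$ uses each flip with total weight at most $\rho$. By Cauchy--Schwarz, the weighted sum of the squared differences of $f$ between their endpoints is at most $T\rho\,\cS(f)$.

\subsection{Surgeries}

Let $\cX$ be the set of triangulations of the trapezoids $0\le x\le n-H(y)$, where $H\in\bbZ^{k+1}$ is affine, nonnegative and $O(m)$. We extend $f$ to $\cX$ by completing each trapezoid to the rectangle with a hole of width $H$. Fix a sweep of each element of $\cX$, in such a way that its restriction to a block depends only on that block.

Let $\om,\om'\in\cX$, where $\om$ has a hole of width $H\ne0$, and let $1\le s\le q$. The pair $(\om,\om')$ is a \emph{surgery of type} $(d_0,\dots,d_{s-1})$ if, reading from left to right,
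\begin{equation}\label{surg}
\om=\Pi_0\,w_1\,\Pi_1\cdots w_s\,\Pi_s,\qquad
\om'=\Pi_0\,g_1\,(\Pi_1+\delta_1)\cdots g_s\,(\Pi_s+\delta_s),
\end{equation}
and the following conditions hold.
\begin{itemize}
\item The cuts in $\om$ are fronts of its sweep, and $|\Pi_i|=d_i$ for $i<s$. Pieces of size zero are allowed.
\item The \emph{patches} $g_i$ are thick, and $\sum_i(|w_i|+|g_i|)=O(m)$.
\item Each $H-\delta_i$ is positive on $(0,k)$, except that $H-\delta_s$ may vanish identically.
\end{itemize}

\begin{lemma}\label{surgery}
For each type, the sum of $(f(\om)-f(\om'))^2$ over all surgeries of that type is at most $Ln\,\cS(f)$.
\end{lemma}

\begin{proof}
Carry the hole to the left until it is next to $\Pi_0$. Retriangulate the hole and $w_1+H$ as $g_1$ followed by a hole of width $H-\delta_1$. Carry this hole to the right across $\Pi_1+H$, which leaves $\Pi_1+\delta_1$ behind it. Continue in the same way. This leads from $\om$ to $\om'$ by $O(n)$ retriangulations of thick pieces of size $O(m)$, hence by at most $Ln$ flips.

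Given a flip on this path, there are $e^{Cm}$ choices for the piece being retriangulated and for its previous contents. By Lemma~\ref{geom}(b), the type leaves $e^{Cm}$ choices for the patches already made. There are $e^{Cm}$ choices for $H$ and for the pieces $w_i$ that they replaced. These data determine $\om$, and $\om$ admits at most $e^{Cm}$ surgeries of the given type. So each flip is used by at most $L$ paths.
\end{proof}

\subsection{Balanced deletion}

Let $\om$ be a swept piece between two straight fronts, of size $a$ with $6m\le a\le2nk$. Let $M$ be the power of two with $\ell\le a/M<2\ell$. Cut $\om$ along its sweep into $M$ \emph{windows}, each of size within $2$ of $a/M$.

\begin{lemma}\label{delete}
Let up to four functions $\psi$ on windows be given, each $O(\ell)$. There is a random set $J$ of windows $w_1,\dots,w_q$, and a piece $\om'$ as in \eqref{surg} with $s=q$, such that:
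\begin{enumerate}[(i)]
\item $\delta_i\in k\bbZ^{k+1}$, $\delta_i\le C\eps m$, and $\delta_q$ is affine. The patches are thick, have no interior full edge, and have total size at most $C\eps m$.
\item For each $\psi$, the sum over $J$ is within $C\eps m$ of $q/M$ times the sum over all windows.
\item Each outcome $J$ has probability at most $\dfrac{(C\ell)^q}{a}\displaystyle\prod_{i=1}^{q-1}\frac1{1+|\Pi_i|}$.
\item Suitable shifts of $w_1,\dots,w_q$, alternating with $q+1$ thick patches of total size at most $C\eps m$, form a piece between the left front of $\om$ and another straight front.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of $J$.} Let $D_j(\tau)$ be the kink at level $j$ of the $\tau$-th front of the sweep. It vanishes at both ends. Consider an excursion between consecutive zeros of $D_j$ that is not contained in a single window. To each window assign the increment of $D_j$ over the part of the excursion in that window. This function is $O(\ell)$, has sum zero and is supported on an interval. Each window meets at most two such excursions per level.

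Apply Lemma~\ref{sample} to these functions and to the centered functions $\psi$, all divided by $C\ell$. This gives (ii). It also gives (iii), because $1+|\Pi_i|\le3\ell(r_{i+1}-r_i)$. Let $X_j(\tau)$ be the sum of the increments of $D_j$ made inside selected windows up to time $\tau$. Then \eqref{balance} says that
\begin{equation}\label{variation}
\text{the total variation of $X_j$ along the zeros of $D_j$ is at most $C\eps m$.}
\end{equation}

\emph{Gluing.} Let $\phi_i$ be minus the total width of $w_1,\dots,w_i$. Moving each $\Pi_i$ by $\phi_i$ would close all gaps exactly, but $\phi_i$ need not be admissible. Call $i$ \emph{pinned} at level $j$ if $i\in\{0,q\}$ or $\Pi_i$ crosses level $j$. In that case the sweep of $\Pi_i$ contains a zero $\tau$ of $D_j$, and $\Delta\phi_i(j)=-X_j(\tau)$.

Define $e_i$ by $e_i(0)=e_i(1)=0$ and $\Delta e_i(j)=\Delta\phi_{i'}(j)$, where $i'\le i$ is the last index pinned at level $j$. Then $\phi_i-e_i$ has no kink at the levels where $i$ is pinned. By \eqref{variation}, $\sum_i\|e_i-e_{i-1}\|_\infty\le C\eps m$.

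Round the kinks of $\phi_i-e_i$, and its values at $0$ and $1$, towards zero to multiples of $k$. This changes it by $O(1)$ and makes it admissible. Then, for $i=1,\dots,q$ in turn, add the least multiple of $k$ that gives the $i$-th gap width at least $1$ everywhere. Call the result $\delta_i$. The $i$-th gap has size $O(1+\|e_i-e_{i-1}\|_\infty)$, and we fill it using Lemma~\ref{geom}(c). Since $q\le\eps m$, $\phi_i\le 0$, and $\delta_i-\phi_i$ is the total width of the first $i$ gaps, (i) follows.

For (iv), apply the same construction to the sequence formed by the left front, the windows $w_1,\dots,w_q$ and the right front. Now $\phi_i$ is minus the total width of $\Pi_0,\dots,\Pi_{i-1}$. At a pinned index its kink is $X_j(\tau)-D_j(\tau)=X_j(\tau)$, so \eqref{variation} applies again.
\end{proof}

Let $K(\om,\cdot)$ be the law of $\om'$. We need to bound its column sums. Fix $\om'$, and let $\om$ range over some class of pieces. Given $a$ and the sizes $|\Pi_i|$, Lemma~\ref{geom}(b) leaves $e^{C\eps m}$ choices for the patches. After that, $\om$ and $J$ are determined by $w_1,\dots,w_q$, and the left front of each window is determined by the earlier windows.

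Let $\cW$ be an upper bound, uniform in these choices, for the sum of $z^{|w_1|+\dots+|w_q|}$ over the sequences that can arise from the class. Sum (iii) over the $O(m)$ values of $a$ and over the sizes $|\Pi_i|$, and use \eqref{scales}. This gives
\begin{equation}\label{column}
\sum_\om z^{|\om|-|\om'|}K(\om,\om')\le e^{C\eps m}\,\cW.
\end{equation}
For every $k$ and every class we may take
\begin{equation}\label{neutral}
\cW=e^{C\eps m}.
\end{equation}
Indeed, the sequence of windows is determined by the piece in (iv) together with its patches. These are counted by Lemma~\ref{count}(a) and Lemma~\ref{geom}(b).

\subsection{Freeing a few columns}

To perform a deletion by flips we first need a hole. The next lemma produces one in an arbitrary triangulation.

\begin{lemma}\label{loan}
Let $W=O(m)$ be a positive multiple of $k$. There is a Markov kernel $K_0$ from $\Omega(n,k)$ to $\Omega(n-W,k)$ with column sums at most $e^{CW}\log^kn$, such that
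$$\sum_{\si,\om}K_0(\si,\om)(f(\si)-f(\om))^2\le Ln\,\cS(f).$$
The multisets of inner blocks of $\si$ and $\om$ differ in $O(W)$ elements.
\end{lemma}

\begin{proof}
A \emph{wall} is a maximal segment of a level that is a union of edges of the triangulation. To \emph{clear} a segment of length $O(W)$ on a level, we retriangulate the $O(W)$ triangles whose interiors meet it, so that it becomes part of a wall. Put $W_j=(3k)^jW$.

We work in stages $j=k,k-1,\dots,0$. Stage $j$ starts with a wall $I$ on level $j$, of length at least $W_j$. For $j=k$ this is the top side. For $j<k$ we also have a \emph{pocket}. This is a piece of the strip $\bbR\times[j,k]$, of size $O(W)$, whose width vanishes at $y=j$ and is at least $(2W_j+1)(y-j)$, and whose lowest vertex lies on $I$.

\emph{Step 1: choose a target.} Let $0<j<k$. At each end of $I$ there is a side of the rectangle or an edge crossing the next unit. The horizontal distance between these two segments is nonnegative and affine on $[j-1,j+1]$. It is at most $|I|+2$ at height $j$, hence at most $2|I|+4$ throughout. So at most $C|I|$ triangles meet the two adjacent rows between the segments. For $j\in\{0,k\}$ the same bound holds because $|I|=n$.

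Take $\lfloor|I|/W_j\rfloor$ segments of length $W_j$ in $I$, with disjoint interiors. At least half of them have the following property: in each adjacent row, only $O(W)$ triangles lie between the first and the last triangle based on the segment. Choose such a segment $S$ uniformly. Each choice has probability $O(W/|I|)$.

\emph{Step 2: move to the target (if $j<k$).} Retriangulate the pocket as a hole of width $2W_j(y-j)$ and a thick remainder, with the hole on the side facing the first unit of $S$. Carry the hole, within the strip above level $j$, until it lies immediately to the left of the triangle standing on that unit. This is possible because the region between two ordered fronts of that strip with feet on $I$ is a piece.

\emph{Step 3: absorb $S$ (if $j<k$).} For $i=0,\dots,W_j-1$, the hole has width $i+2(W_j-i)(y-j)$ and lies next to the triangle on the $(i+1)$-st unit of $S$. Retriangulate their union as a patch followed by a hole of the next width. The patch has width $0$ on level $j$ and $2(y-j)-1$ on higher levels, so it is thick and of bounded size. Then carry the hole to the triangle on the next unit of $S$, if there is one. We end with a hole of constant width $W_j$ standing on $S$.

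\emph{Step 4: descend.} If $j=0$, carry the hole to the right side of the rectangle and stop. Otherwise, the triangles hanging from $S$ have their apexes in a segment of level $j-1$ of length $O(W)$. Clear such a segment of length at least $W_{j-1}$. Then retriangulate the trapezoid of height one spanned by these triangles, joining all units of $S$ to one apex. This fan and the hole form a pocket for stage $j-1$.

The path has at most $Ln$ flips. For $j>0$ the carried holes pass no marker. For $j=0$, the carries in Steps 2 and 4 preserve the inner blocks that they pass completely, and Step 3 passes $O(W)$ markers. This proves the assertion about blocks.

To bound the weights, give each initial $\si$ mass $1$. Let $\pi_j$ be the largest mass of a pair (triangulation, pocket) at the start of stage $j$. Then $\pi_{k-1}\le e^{CW}/n$.

Given the outcome of a stage $0<j<k$, Steps 4 and 3 can be undone in at most $e^{CW}$ ways. Indeed, Step 4 changes $O(W)$ triangles attached to the pocket or to a segment near its apex. The patches of Step 3 have bounded size, and they meet the row above $S$ among the $O(W)$ triangles next to the hole. Next, let $d\le C|I|$ be the number of triangles of that row passed in Step 2. Given $d$, there are $e^{CW}$ choices for the remainder, and hence for the state at the start of the stage. The target had probability $O(W/(1+d))$. Summing over $d$ gives
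$$\pi_{j-1}\le\pi_j\,e^{CW}\log n.$$

Stage $0$ is the same, except that there are $O(n)$ choices for the start of the final carry, next to the last patch. This gives the bound on column sums. The same decoding applies to a flip in the middle of a stage, at the cost of one factor $O(n)$: in Step 2 we guess $d$, and later we guess the location of $S$. So each flip is used with weight at most $L$.
\end{proof}

\subsection{A subexponential bound for all widths}\label{sec:Kn}

We combine these constructions into a kernel $K_n$ on $\Omega(n,k)$. Let $W=O(\eps m)$ be a multiple of $k$ exceeding the bound on $\delta_i$ in Lemma~\ref{delete}(i). From $\si$, obtain $\om\in\Omega(n-W,k)$ by Lemma~\ref{loan}. Then obtain $\om'$ by Lemma~\ref{delete}, taking one function $\psi$ to be the top length of a window minus its bottom length. The other three functions are free. By (i) and (ii),
$$-\delta_q=\frac{qa}{2kM}+O(\eps m)\quad\text{on }[0,k],$$
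where $a=2k(n-W)$. So the vacated trapezoid contains the last $j(n)=\lfloor qa/(2kM)-C\eps m\rfloor\ge m/4k$ columns. Fill these with a uniform element of $\Omega(j(n),k)$, and fill the remaining sliver in a fixed way. The result is $\si'$.

For large $n$ we have $|\Omega(j(n),k)|^{-1}\le z^{|\om|-|\om'|}e^{C\eps m}$, and $\si'$ leaves $O(m^2)$ choices for $\om'$. So Lemma~\ref{loan} and \eqref{column} give, for any $A\subset\Omega(n,k)$,
\begin{equation}\label{Kcolumn}
\sum_{\si\in A}K_n(\si,\si')\le e^{C\eps m}\,\cW,
\end{equation}
where $\cW$ refers to the windows that can arise from $A$. Moreover,
\begin{equation}\label{Kenergy}
\sum_{\si,\si'}K_n(\si,\si')(f(\si)-f(\si'))^2\le Ln\,\cS(f).
\end{equation}
For the first step this is Lemma~\ref{loan}. The second step is a surgery, and by (iii) a surgery of type $(d_i)$ has weight at most $Ln^{-1}\prod_{i\ge1}(1+d_i)^{-1}$. These bounds sum to at most $L$ over all types, so Lemma~\ref{surgery} applies. The last step is a single retriangulation of size $O(m)$.

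\begin{proof}[Proof of Theorem~\ref{allk}]
By \cite{Wilson} we may assume $k\ge2$. Let $\si_0$ have law $\mu$, and put $n_0=n$ and $n_{i+1}=n_i-j(n_i)$. While $n_i>\sqrt n$, obtain $\si_{i+1}$ by applying $K_{n_i}$ to the first $n_i$ columns of $\si_i$. At the end, retriangulate the remaining columns, at most $\sqrt n$ of them, in a fixed way.

The final state $\si_*$ is independent of $\si_0$, so $\var_\mu(f)\le\mathbb E(f(\si_0)-f(\si_*))^2$. By \eqref{neutral} and \eqref{Kcolumn}, the $i$-th kernel has column sums at most $e^{C\eps j(n_i)}$. Hence every $\si_i$ has density at most $e^{C\eps n}$ with respect to $\mu$. Now \eqref{Kenergy} and Cauchy--Schwarz give $\trel\le e^{C\eps n}$ for large $n$. Since $\tmix\le Cn\trel$ and $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{High-level overview}

From now on $k$ is a record, so \eqref{renewal} holds. Put $Z=|\Omega(n,k)|$ and $\cE(f)=\cS(f)/Z$. We will prove the log-Sobolev inequality
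\begin{equation}\label{lsi}
\ent_\mu(f^2)\le Ln^2\cE(f),
\end{equation}
where $\ent_\mu(f^2)=\mu\big(f^2\log(f^2/\mu(f^2))\big)$. There are three steps.

\emph{The good ensemble.} If the numbers of blocks or wedges are atypical, the deleted windows have too little entropy, and $K_n$ has small column sums. This lets us restrict attention to triangulations with typical counts.

\emph{Dissolving a block.} In the good ensemble the wedges act as a reservoir of area. Windows inside a block have too little entropy because they are marker-free. So repeated deletion converts any block into wedges scattered along the word.

\emph{Block counts.} Once blocks can be dissolved, their order is handled by tensorization. Their numbers behave like a birth-and-death chain with a drift towards a small box, on which the measure is nearly log-concave.

We fix $\eta>0$ small in terms of $k$, and then $\eps$ small in terms of $\eta$.

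\subsection{The good ensemble}

Let $N$ be the number of inner blocks of $\si$, and $u,v$ the numbers of wedges of shapes $(1,0)$ and $(0,1)$. Put $\bar s=\sum_bp(b)|b|$ and $N^*=2nk/\bar s$. Let $\cA$ be the set of all inner blocks, or one of the two sets of wedges. For a piece $w$ define
$$\psi_\cA(w)=\#\{\text{inner blocks of $w$ in }\cA\}-p(\cA)|w|/\bar s.$$
Then $\dev(\si)=\max_\cA|\psi_\cA(\si)|$ is the distance of $(N,u,v)$ from $N^*(1,p_{(1,0)},p_{(0,1)})$. The \emph{good ensemble} is $\cR=\{\dev\le\eta n\}$.

\begin{lemma}\label{good}
For all $f$, $\ \mu(f^2\one_{\cR^c})\le Ln\,\cE(f)+n^{-10}\mu(f^2)$.
\end{lemma}

\begin{proof}
Use the $\psi_\cA$ as the three free functions in $K_n$. They are additive up to an error of $1$ per cut. Suppose that $\dev(\si)>\eta n/2$. Then one of the six functions $\psi=\pm\psi_\cA$ has sum at least $\eta n/4$ over the windows of $\om$. By Lemma~\ref{delete}(ii), its sum over the selected windows is at least $c\eta m$.

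A window consists of at most two marker-free pieces and at most $3\ell$ inner blocks. Under $p$, the variable $\psi(b)$ has mean zero and exponential tails. So for small $\xi>0$ and any left front, Lemma~\ref{count}(c) gives
$$\sum_{|w|\le 3\ell}z^{|w|}e^{\xi\psi(w)}\le C\ell\,e^{C\xi^2\ell}.$$
Taking $\xi$ to be a small multiple of $\eta$, we may use $\cW=6(C\ell)^qe^{C\xi^2m-c\xi\eta m}\le e^{-c\eta^2m}$. Since $\eps$ is small, the right side of \eqref{Kcolumn} is at most $\frac14$ for $A=\{\dev>\eta n/2\}$.

One step of $K_n$ changes $\dev$ by $O(m)$. Put $X(s)=\mu(f^2\one_{\dev>s})$. From $f(\si)^2\le2(f(\si)-f(\si'))^2+2f(\si')^2$ and \eqref{Kenergy} we get
$$X(s)\le Ln\,\cE(f)+\tfrac12X(s-Cm)\qquad\text{for }s\ge\eta n/2.$$
Iterate this $\lceil10\log_2n\rceil$ times, starting from $s=\eta n$.
\end{proof}

\subsection{Dissolving a block}

Put $\Lambda=\log^2n$. Call a block or shape \emph{small} if its size is at most $\Lambda$, and \emph{big} otherwise. Let $B(\si)$ be the total size of the big blocks, end blocks included.

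The \emph{skeleton} of a word is obtained by erasing its wedges. It determines $u$ and $v$, because the whole word must fill the rectangle. Write $(e,b)$ for a skeleton with one distinguished place, occupied by the block $b$. Let $\circ$ be the empty letter if this place is inner, and a fixed end block of bounded size otherwise.

We define random words $\si(e,b)$ for all $b$ at once, including $b=\circ$. Label the $r$ inner places by the order statistics of $r$ independent uniform variables on $[0,1]$. For each of the two wedge shapes, take an infinite sequence of independent uniform wedges with independent uniform labels. Use the first $u$ and $v$ of them, and sort all inner letters by label. The result is uniform among
$$G(e,b)=\frac{(r+u+v)!}{r!\,u!\,v!}\,Y^{u+v}$$
arrangements. Put $F(e,b)=f(\si(e,b))$, and let $\|\cdot\|$ be the $L^2$ norm. The cost of dissolving small blocks is
$$\cD(f)=\frac1Z\sum_{(e,b):\ \dev\le2\eta n,\ b\text{ small}}G(e,b)\,\|F(e,b)-F(e,\circ)\|^2.$$

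\begin{lemma}\label{dissolve}
For all $f$, $\ \cD(f)\le Ln^2\cE(f)$ and $\mu(f^2B\one_\cR)\le Ln^2\cE(f)+n^{-8}\mu(f^2)$.
\end{lemma}

\begin{proof}
Define a kernel $K$ on blocks as follows. If $|b|<6m$, let $b'=\circ$. Otherwise obtain $b'$ from Lemma~\ref{delete}. By (i), $b'$ is again marker-free and of the same kind (inner, left or right), and $|b|/2\le|b'|<|b|$.

\emph{Contraction.} The windows of a block are marker-free, so \eqref{column} holds with $\cW=(Ce^{-\gamma\ell})^q$. While $\dev\le4\eta n$, removing one wedge multiplies the number of arrangements by $z^{k^2}e^{O(\eta)}$. So $G(e,b)=G(e,b')\,z^{|b|-|b'|}e^{O(\eta m)}$. Since $\eta$ and $\eps$ are small compared with $\gamma$, we get, for $b'\ne\circ$,
\begin{equation}\label{contract}
\sum_{b:\ \dev\le3\eta n}G(e,b)\,|b|\,K(b,b')\le\tfrac14\,G(e,b')\,|b'|.
\end{equation}

\emph{One step.} We claim that
\begin{equation}\label{onestep}
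\cD_1:=\frac1Z\sum_{(e,b):\ \dev\le3\eta n}G(e,b)\,|b|\sum_{b'}K(b,b')\,\|F(e,b)-F(e,b')\|^2\le Ln^2\cE(f).
\end{equation}
To pass from $\si(e,b)$ to $\si(e,b')$, remove the last $m$ wedges used from each sequence, one at a time. Then replace $b$ by $b'$. Then insert the missing wedges one at a time. These are $O(m)$ moves between elements of $\cX$. Each is a surgery or the reverse of one, since the removals create a hole of width $km$. Every intermediate word is uniform among at least $e^{-Cm}G(e,b)$ arrangements.

Consider a wedge move. Given the longer word, the moved wedge is uniform among at least $cn$ wedges. The sum of $|b|$, or of $|b'|+1$, over the possible distinguished places of a word is $O(n)$. For moves after the replacement we also use $\sum_b|b|K(b,b')\le L(|b'|+1)$, which follows from \eqref{column} and the count of blocks of size less than $6m$. So in $Z\cD_1$ each such surgery has weight at most $L$, and there are $O(n)$ types.

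The same is true for the replacement of a block of size less than $6m$. For a larger block, Lemma~\ref{delete}(iii) cancels the factor $|b|$, and a surgery of type $(d_i)$ has weight at most $L\prod_{i\ge1}(1+d_i)^{-1}$. These bounds sum to at most $Ln$ over all types. Lemma~\ref{surgery} now gives \eqref{onestep}.

\emph{Small blocks.} Let $A$ be the sum of $Z^{-1}G(e,b)\,|b|\,\|F(e,b)-F(e,\circ)\|^2$ over all $e$ occurring in $\cD(f)$ and all small $b$. Passing through $b'$ and using \eqref{contract} gives $A\le2\cD_1+\frac12A$. Hence $\cD(f)\le A\le4\cD_1$.

\emph{Big blocks.} Let $X(s,s')$ be the sum of $Z^{-1}G(e,b)\,|b|\,\|F(e,b)\|^2$ over $\dev\le s$ and $|b|>s'$. Then $X(\eta n,\Lambda)=\mu(f^2B\one_\cR)$, and always $X\le2nk\,\mu(f^2)$. In the same way as above,
$$X(s,s')\le2\cD_1+\tfrac12X(s+Cm,\,s'-3m)\qquad\text{for }s\le3\eta n,\ s'\ge6m.$$
Iterate this $\lceil10\log_2n\rceil$ times, which is possible because $m\log n=o(\Lambda)$.
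\end{proof}

\subsection{Block counts}

The \emph{profile} $\chi$ of a word records its end blocks, its multiset of big inner blocks, and the number $N_t$ of inner blocks of each small shape $t$. A triangulation without markers is its own profile. Let $\nu$ be the law of $\chi$. Note that $\dev$ and $B$ are functions of $\chi$.

\begin{lemma}\label{order}
For all $f$, $\ \mu\big(\var(f\mid\chi)+\ent(f^2\mid\chi)\big)\le Ln^2\cE(f)+n^{-5}\mu(f^2)$.
\end{lemma}

\begin{proof}
Since $\log Z\le Cn$, profiles outside $\cR$ contribute at most $Cn\,\mu(f^2\one_{\cR^c})$, and Lemma~\ref{good} applies.

Given $\chi\in\cR$, number the inner letters. Give letter $i$ an independent coordinate, consisting of a uniform label and, if the letter is small, a uniform block of its shape. Sorting by label gives $\mu(\cdot\mid\chi)$. Let $V_i$ be the expected variance of $f$ given all other coordinates. The Efron--Stein inequality gives $\var(f\mid\chi)\le\sum_iV_i$.

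Let $\cF_i$ record only the order and the blocks of the other letters. Entropy tensorizes, and its conditional mean increases when we condition on less. So $\ent(f^2\mid\chi)\le\sum_i\mathbb E\ent(f^2\mid\cF_i)$. Given $\cF_i$, the slot and block of letter $i$ are uniform on a set of size at most $Ne^{C\Lambda}$. For the uniform law on $s$ points, $\ent(f^2)\le C\log s\,\var(f)$ \cite{DSC}. Finally, two independent labels fall into two given slots with probability at least $1/(N(N+1))$, so $\mathbb E\var(f\mid\cF_i)\le2V_i$. Hence $\ent(f^2\mid\chi)\le L\sum_iV_i$.

To bound $V_i$, compare $f$ with a quantity that does not depend on coordinate $i$. For a wedge, use $f$ of the word with that wedge removed. By Lemma~\ref{surgery}, these terms total at most $Ln^2\cE(f)$. For any other small letter use $F(e,\circ)$; these terms total at most $\cD(f)$. For a big letter use $0$; these terms total at most $\mu(f^2B\one_\cR)$. Now apply Lemma~\ref{dissolve}.
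\end{proof}

Call a small shape \emph{ordinary} if it is not a wedge shape. For ordinary $t=(\alpha,\beta)$, let $\chi-t$ be the profile in which one block of shape $t$ is replaced by $\alpha$ and $\beta$ wedges of the two shapes. Let $\chi+t$ be the reverse. Let $\chi^-$ and $\chi^+$ have the left or right end block replaced by $\circ$, if that block is small; otherwise they equal $\chi$.

The words $\si(e,b)$ and $\si(e,\circ)$ couple the corresponding conditional laws. So for both $h=\mu(f\mid\chi)$ and $h=\sqrt{\mu(f^2\mid\chi)}$, Jensen's or Minkowski's inequality gives
\begin{equation}\label{death}
\sum_{\chi:\ \dev\le2\eta n}\nu(\chi)\Big[\sum_{t\text{ ordinary}}N_t\big(h(\chi)-h(\chi-t)\big)^2+\sum_\pm\big(h(\chi)-h(\chi^\pm)\big)^2\Big]\le\cD(f).
\end{equation}
Put $N^*_t=N^*p_t$ and
$$\Psi(\chi)=\sum_{t\text{ small}}\Big(\sqrt{N_t}-\sqrt{N^*_t}\Big)^2.$$
There are at most $\Lambda^2$ small shapes.

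\begin{lemma}\label{drift}
For all $f$, $\ \mu(f^2\Psi\one_\cR)\le L\big(n^2\cE(f)+\mu(f^2)\big)$.
\end{lemma}

\begin{proof}
Put $x_1=u/(NY)$, $x_2=v/(NY)$ and $p_t(x)=Y_tx_1^\alpha x_2^\beta$. When $\dev\le2\eta n$ we have $x_i=z^{k^2}(1+O(\eta))$, so $p_t(x)$ has uniformly exponential tails. The birth rate of an ordinary shape is
$$\rho_t(\chi):=\frac{(N_t+1)\,\nu(\chi+t)}{\nu(\chi)}=\frac{Y_t\,(u)_\alpha(v)_\beta}{Y^{\alpha+\beta}(N)_{\alpha+\beta-1}}=Np_t(x)\big(1+O(\Lambda^2/n)\big),$$
where $(u)_\alpha$ is a falling factorial. Let $V(\chi)=\sum_{t\text{ ordinary}}(\sqrt{N_t}-\sqrt{\rho_t})^2$.

\emph{A bound on $V$.} Take $h=\sqrt{\mu(f^2\mid\chi)}$. Consider each pair $(\chi,\chi-t)$ with at least one member in $\cR$. To its term in \eqref{death} apply
$$(a-b)^2\ge(1-s)a^2+(1-1/s)b^2,\qquad s=\sqrt{\rho_t(\chi-t)/N_t}.$$
For $\chi\in\cR$, the resulting coefficient of $\nu(\chi)h(\chi)^2$ from shape $t$ is
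$$N_t-\sqrt{N_t\,\rho_t(\chi-t)}+\rho_t-\sqrt{\rho_t(N_t+1)}\ \ge\ \tfrac12\big(\sqrt{N_t}-\sqrt{\rho_t}\big)^2-C\Lambda^2.$$
Here we used $\rho_t(\chi-t)=\rho_t(\chi)(1+O(\Lambda^2/n))$ and $\sqrt{\rho_t/(N_t+1)}\le1+|\sqrt{N_t}-\sqrt{\rho_t}|$. For $\chi\notin\cR$ the coefficient is at least $-Cn$. So Lemmas~\ref{good} and~\ref{dissolve} give
$$\mu(f^2V\one_\cR)\le L\big(n^2\cE(f)+\mu(f^2)\big).$$

\emph{From $V$ to $\Psi$.} By Lemma~\ref{dissolve}, it remains to show that $\Psi\le L(1+V+B)$ on $\cR$. For every small $t$ we have $|N_t/N-p_t(x)|\le L\sqrt{(1+V)/n}$; for wedges the difference is zero. Summed over small shapes, $N_t$ gives $N+O(B)$, while $\alpha N_t$ and $\beta N_t$ each give $n/k+O(B+\Lambda)$. With $\zeta=L\sqrt{(1+V)/n}+B/n$ and sums over all shapes, it follows that
$$\sum p_t(x)=1+O(\zeta),\qquad\sum(\alpha-\beta)p_t(x)=O(\zeta),\qquad\sum\alpha\,p_t(x)=\frac n{kN}+O(\zeta).$$
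These equations hold exactly at $x_1=x_2=z^{k^2}$, $N=N^*$. At that point the Jacobian of the first two sums with respect to $(\log x_1,\log x_2)$ is $-\mathbb E_p[\alpha]\,\mathbb E_p[(\alpha-\beta)^2]\ne0$. Since $\eta$ is small, the inverse function theorem gives $x_i=z^{k^2}+O(\zeta)$, and then $N=N^*(1+O(\zeta))$. Hence $\sqrt{Np_t(x)}=\sqrt{N^*_t}+O(\zeta\sqrt n)$, and $\Psi\le L(V+n\zeta^2)\le L(1+V+B)$.
\end{proof}

\begin{lemma}\label{poincare}
For all $f$, $\ \var_\mu(f)\le Ln^2\cE(f)$.
\end{lemma}

\begin{proof}
Let $\cC$ be the set of profiles with $B=0$ and $|\sqrt{N_t}-\sqrt{N^*_t}|\le L_1$ for all ordinary $t$. Here $L_1$ is a power of $\log n$, so large that Lemmas~\ref{good}, \ref{dissolve} and~\ref{drift} give
\begin{equation}\label{outside}
\mu(f^2\one_{\cC^c})\le Ln^2\cE(f)+\tfrac13\mu(f^2).
\end{equation}
The set $\cC$ is a product, with the two end blocks and the ordinary counts as coordinates. Write $\xi_t=N_t-N^*_t$. On $\cC$ we have $\xi_{(1,0)}=-\sum\alpha\xi_t+O(\Lambda)$ and $\xi_{(0,1)}=-\sum\beta\xi_t+O(\Lambda)$, with sums over ordinary shapes. So $\dev\le L\sqrt n$, and $\cC\subset\cR$.

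On $\cC$, $\nu(\chi)$ is proportional to $N!\prod_tY_t^{N_t}/N_t!$. Call an ordinary shape \emph{frequent} if $N_t^*\ge\sqrt n$, and \emph{rare} otherwise. Rare shapes have $|\xi_t|\le Ln^{1/4}$. Apply Stirling's formula to $N!$, $u!$, $v!$ and the frequent $N_t!$. Up to a normalizing constant and a factor $1+o(1)$, we find that $\nu$ equals
\begin{equation}\label{product}
z^{|b_-|}\,z^{|b_+|}\prod_{t\text{ rare}}\frac{(N^*_t)^{N_t}}{N_t!}\ e^{-Q(\xi)},\qquad
Q(\xi)=\sum_t\frac{\xi_t^2}{2N_t^*}-\frac{\big(\sum_t\xi_t\big)^2}{2N^*},
\end{equation}
where $b_\pm$ are the end blocks. The sums in $Q$ run over the frequent shapes and the two wedge shapes, with the wedge coordinates replaced by $-\sum\alpha\xi_t$ and $-\sum\beta\xi_t$, summed over frequent shapes. By Cauchy--Schwarz $Q\ge0$, so $Q$ is a convex quadratic form in the frequent counts.

We check a Poincar\'e inequality with constant $L$ for each factor of \eqref{product}. Unit steps of $N_t$ are given rate $1+N_t^*$, and the jump of an end block to $\circ$ is given rate $1$.

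For an end block this is immediate. A rare count is unimodal on an interval of length at most $L\sqrt{1+N_t^*}$, and paths to the mode suffice.

For the frequent counts we use the weighted Payne--Weinberger inequality \cite{FNT}: a positive log-concave density on a convex set of diameter $D$ has Poincar\'e constant at most $D^2/\pi^2$. Apply it to $e^{-Q}$ on the real box enlarged by $\frac12$ on each side, after dividing coordinate $t$ by $\sqrt{N_t^*}$. The diameter is then at most $L$. Given a point with this density, project it onto the original box and round its coordinates independently and without bias. Since $Q$ varies by $o(1)$ on unit cubes, the rounded point has the required discrete law up to a factor $1+o(1)$. For a function of the rounded point, Efron--Stein bounds the conditional variance. The continuous inequality bounds the variance of the conditional mean, whose partial derivatives are averages of discrete gradients. This proves the claim for the last factor.

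Poincar\'e inequalities tensorize and survive bounded changes of density. On $\cC$, if $N_t\ge1$ then $N_t\ge(1+N_t^*)/L$. So \eqref{death} gives $\nu(\cC)\var_\nu(h\mid\cC)\le L\cD(f)$ for $h=\mu(f\mid\chi)$.

Subtract a constant from $f$ so that $\mu(f\one_\cC)=0$. With Lemmas~\ref{dissolve} and~\ref{order} we get $\mu(f^2\one_\cC)\le Ln^2\cE(f)+n^{-5}\mu(f^2)$. Adding \eqref{outside} finishes the proof.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Upper bound.} Since $\nu(\chi)\,\mu(f^2\mid\chi)\le\mu(f^2)$, the chain rule for entropy gives
\begin{equation}\label{chain}
\ent_\mu(f^2)\le\mu\big(\ent(f^2\mid\chi)\big)+\mu\big(f^2\log(1/\nu(\chi))\big).
\end{equation}
Outside $\cR$ we use $\log(1/\nu)\le Cn$. For $\chi\in\cR$, count only the words whose big inner blocks come first, in a fixed order. Let $N'=\sum N_t$, with sums and products over small shapes. Using $Z\le z^{-2nk}$, $N'!\ge(N^*)^{N'}e^{-N^*}$ and $\sum N_t^*\ge N^*-1$, we get
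$$\nu(\chi)\ge z^{B+2\Lambda}N'!\prod_t\frac{p_t^{N_t}}{N_t!}\ge e^{-1}z^{B+2\Lambda}\prod_te^{-N_t^*}\frac{(N_t^*)^{N_t}}{N_t!}.$$
For $a>0$ and $j\ge 0$ we have $a-j+j\log(j/a)\le C(1+\log_+(j/a))(\sqrt j-\sqrt a)^2$. Also $N_t^*\ge e^{-C\Lambda}$. So Stirling's formula gives $\log(1/\nu)\le L(1+\Psi+B)$ on $\cR$.

Inserting Lemmas~\ref{good}--\ref{drift} into \eqref{chain} yields
$$\ent_\mu(f^2)\le L\big(n^2\cE(f)+\mu(f^2)\big).$$
Rothaus' inequality \cite{Rothaus} states that $\ent_\mu(f^2)\le\ent_\mu((f-\mu(f))^2)+2\var_\mu(f)$. Together with Lemma~\ref{poincare}, this proves \eqref{lsi}.

The Dirichlet form of the Glauber dynamics is $\cE(f)/(2(3nk+n+k))$, so its log-Sobolev constant is at most $Ln^3$. For a lazy reversible chain, $\tmix$ is at most a constant times the log-Sobolev constant times $\log\log(1/\min\mu)$ \cite{DSC}. Here the last factor is $O(\log n)$, so $\tmix\le Ln^3$.

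\emph{Lower bound.} Let $\Theta(\si)$ be the sum of the horizontal coordinates of the apexes of the $n$ triangles standing on the bottom side. A flip changes $\Theta$ by at most $1$, so its Dirichlet form is at most $1$.

Condition on the end blocks and on the multiset of inner blocks, with shapes $(\alpha_i,\beta_i)$. Generate the order by independent uniform labels $X_i$. Block $i$ has width $(k-1)\alpha_i+\beta_i$ on level $1$, and it displaces by this amount each of the $k\alpha_j$ apexes of a later block $j$. Hence
$$\Theta=\text{const}+\frac k2\sum_{X_i<X_j}(\beta_i\alpha_j-\alpha_i\beta_j).$$
If block $i$ has shape $(1,0)$, then $\mathbb E[\Theta\mid X_i]=\text{const}+kX_i\sum_j\beta_j$, which has variance at least $cv^2$. These projections are orthogonal after centering, so the conditional variance of $\Theta$ is at least $c\,uv^2$. This is at least $cn^3$ on $\cR$, and $\mu(\cR)\ge1-n^{-10}$ by Lemma~\ref{good} with $f=1$. Therefore $\trel\ge cn^3$, and $\tmix\ge(\trel-1)\log2\ge cn^3$.

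Both bounds hold for large $n$, and the remaining $n\ge3$ are covered by adjusting the constants.
\end{proof}

\end{document}
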